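\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Eb}{\overline E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large Nijenhuis structures on Courant algebroids\\
without skew-symmetry or irreducibility}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We consider an arbitrary endomorphism $N$ of an arbitrary Courant algebroid. We prove that its Nijenhuis torsion is a tensor if and only if, wherever the anchor is non-zero, $N$ differs by a scalar either from a skew-symmetric map with scalar square, or from a map with isotropic image that annihilates the differentials of functions. We determine when the torsion is skew-symmetric and when it vanishes. On a dense open set, a Nijenhuis tensor belongs to one of five families, each described by Lie algebroid data. On a transitive Courant algebroid over a compact connected manifold, a Nijenhuis tensor with no real eigenvalue at one point is a constant linear combination of the identity and a generalized complex structure. We also decide when the deformed bracket is a Courant algebroid bracket, allowing the bilinear form to change.
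\end{abstract}

\section*{Introduction}

Our purpose is to find all the Nijenhuis tensors of a Courant algebroid. No assumption is made on the Courant algebroid, and no relation is imposed between the tensor and the bilinear form.

Deformations of Courant algebroids by endomorphisms go back to Cari\~nena, Grabowski and Marmo \cite{CGM}, who showed that the square of a skew-symmetric Nijenhuis tensor commutes with the bracket. Grabowski \cite{G} introduced irreducible Courant algebroids. He proved that, on these, a Nijenhuis tensor whose deformed bracket is compatible with the given bilinear form is skew-symmetric up to a constant and satisfies a quadratic equation with constant coefficients. Kosmann-Schwarzbach \cite[Theorems 3.6 and 3.7]{KS} proved that the torsion of a skew-symmetric $N$ is a $3$-form when $N^2$ is a constant, and that in the irreducible case every skew-symmetric Nijenhuis tensor is proportional to a generalized complex, paracomplex or subtangent (`cps') structure. The same paper characterizes the skew-symmetric tensors that deform the Courant structure, and computes the torsion on the double of a Lie bialgebroid. Azimi, Laurent-Gengoux and Nunes da Costa \cite{ALN} allowed the symmetric part of $N$ to be a Casimir function. More recently, Aldi, Da Silva and Grandini \cite{AG,ADG1,ADG2} have determined which polynomial analogues of the torsion are tensorial for all commuting families of symmetric or skew-symmetric endomorphisms.

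Each of these results assumes a relation between $N$ and its transpose, or a compatibility that forces one. We start from the observation that the tensoriality of the torsion already forces such a relation, in one of exactly two ways. In the first, $N$ satisfies a quadratic equation whose coefficients need not be constant, even on $TM\oplus T^*M$. In the second, $N$ is a scalar plus a map with isotropic image, and every Nijenhuis operator on a manifold provides an example. The main results are Theorem \ref{skew}, which gives necessary and sufficient conditions for the torsion to be tensorial or skew-symmetric, and Theorem \ref{main}, which solves the equation $T_N=0$. They remove both hypotheses, skew-symmetry and irreducibility, from the description of Nijenhuis tensors in \cite{KS}.

Section \ref{s1} fixes the notation and characterizes irreducibility. Section \ref{s2} establishes the two alternatives. In Section \ref{s3} we show that, on a dense open part of the set where the anchor is non-zero, a Nijenhuis tensor is given by a generalized complex or paracomplex structure together with a holomorphic or paraholomorphic function, or by a Jacobi structure on an isotropic subalgebroid, or by a Nijenhuis tensor of a Lie algebroid together with an equivariant bundle map. In the last case these data form a complete local invariant up to $B$-field transformations (Theorem \ref{lift}). We do not give normal forms at the remaining points, where the type can change. We then obtain two global results in which skew-symmetry, up to a constant, is a conclusion (Theorems \ref{poisson} and \ref{compact}). Section \ref{s4} extends the deformation theorem of \cite{KS} to all endomorphisms and all bilinear forms (Theorem \ref{deform}). Section \ref{s5} treats the double of a Lie bialgebroid and ends with examples showing that the statements are sharp.

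\section{Courant algebroids}\label{s1}

\subsection{Derived brackets}

Throughout, $M$ is a connected manifold of positive dimension, and $E\to M$ is a real vector bundle of rank $r>0$ with a non-degenerate symmetric bilinear form $\ip{\ }{\ }$. The transpose of an endomorphism $N$ is written $N^*$. Functions are identified with scalar endomorphisms.

We use Roytenberg's description of Courant algebroids \cite{R}, with the sign conventions of \cite{KS}. Let $\A$ be the graded Poisson algebra of functions on the minimal symplectic realization of $E$. Then $\A^0=C^\infty(M)$, $\A^1=\Gamma E$, and $\{u,v\}=\ip uv$ for sections $u,v$. An element $\Psi\in\A^3$ defines a bracket, an anchor and an operator $C^\infty(M)\to\Gamma E$ by
$$[u,v]^\Psi=\{\{u,\Psi\},v\},\qquad \rho^\Psi(u)f=\ip u{D^\Psi f},\qquad D^\Psi f=\{\Psi,f\}.$$
For every $\Psi$ they satisfy, with the superscripts omitted,
\begin{gather}
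[u,v]+[v,u]=D\ip uv,\label{ax1}\\
\rho(u)\ip vw=\ip{[u,v]}w+\ip v{[u,w]},\label{ax2}\\
\begin{aligned}
{}[u,fv]&=f[u,v]+\ip u{Df}v,\\
[fu,v]&=f[u,v]-\ip v{Df}u+\ip uv Df.
\end{aligned}\label{leib}
\end{gather}
A \emph{Courant algebroid} structure is a bracket and an anchor that satisfy \eqref{ax1}, \eqref{ax2} and the Jacobi identity $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$. Equivalently, it is an element $\Theta\in\A^3$ with $\{\Theta,\Theta\}=0$. We fix such a $\Theta$, write $[\ ,\ ]$, $\rho$, $D$ for the associated operations, and set $\dd_\Theta=\{\Theta,\cdot\}$. The anchor preserves brackets, and
\begin{equation}\label{exact}
\rho D=0,\qquad [Df,u]=0,\qquad [u,Df]=D(\rho(u)f).
\end{equation}
We denote by $Z_x=(\ker\rho_x)^\perp$ the isotropic subspace formed by the values at $x$ of the sections $Df$, and by $U$ the open set where $\rho\ne0$, that is, where $Z_x\neq0$.

A map $\varphi:\Gamma E\times\Gamma E\to\Gamma E$ will be called a \emph{$3$-form} if $\ip{\varphi(u,v)}w$ is totally skew-symmetric. It is then the derived bracket of a unique $\widetilde\varphi\in\Gamma(\wedge^3E)\subset\A^3$. A skew-symmetric endomorphism $J$ corresponds to the element $\widetilde J\in\A^2$ such that $Ju=\{u,\widetilde J\}$.

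\subsection{Nijenhuis torsion}

For any endomorphism $N$ of $E$, or of a Lie algebroid, set
$$[u,v]_N=[Nu,v]+[u,Nv]-N[u,v],\qquad T_N(u,v)=[Nu,Nv]-N[u,v]_N.$$
We call $N$ a \emph{Nijenhuis tensor} if $T_N=0$. Unlike in \cite{KS}, this term does not include skew-symmetry. A skew-symmetric Nijenhuis tensor with square $-1$, $1$ or $0$ is a \emph{generalized complex}, \emph{paracomplex} or \emph{subtangent structure}.

For a section $z$ and a skew-symmetric $J$, we write
\begin{align*}
C_z(u,v)&=\ip uz v-\ip vz u+\ip uv z,\\
(z\wedge J)(u,v)&=\ip uz Jv-\ip vz Ju+\ip{Ju}v z.
\end{align*}
By \eqref{leib}, for any function $f$,
\begin{equation}\label{scalar}
[\ ,\ ]_f=f[\ ,\ ]+C_{Df},\qquad [\ ,\ ]_{fJ}=f[\ ,\ ]_J+Df\wedge J.
\end{equation}

\subsection{Irreducibility}

A function $f$ is a \emph{Casimir function} of $E$ if $Df=0$. In \cite{KS}, $E$ is called \emph{irreducible} if every symmetric endomorphism $\phi$ such that $[u,\phi v]=\phi[u,v]=[\phi u,v]$ is a constant.

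\begin{proposition}\label{irred}
$E$ is irreducible if and only if its Casimir functions are constant. In this case $U$ is dense.
\end{proposition}

\begin{proof}
By \eqref{leib}, a function $\phi$ satisfies the two identities exactly when it is a Casimir function. This proves necessity. Suppose that the Casimir functions are constant. Any function supported outside $U$ is a Casimir function, so $U$ is dense. Replacing $u$ by $fu$ in $\phi[u,v]=[\phi u,v]$ gives $\ip{\phi u}vDf=\ip uv\phi Df$. Hence $\phi$ is scalar on $U$, therefore on $M$, and it is a Casimir function.
\end{proof}

\section{The torsion of an arbitrary endomorphism}\label{s2}

Let $N$ be any endomorphism of $E$, and set $S=N+N^*$.

\subsection{Linearity}

From \eqref{leib} and \eqref{ax1} we obtain $T_N(u,fv)=fT_N(u,v)$ and
\begin{equation}\label{sym}
T_N(u,v)+T_N(v,u)=D\ip{Nu}{Nv}-ND\ip{Su}v+N^2D\ip uv.
\end{equation}
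Replacing $u$ by $fu$ in \eqref{sym} yields
\begin{multline}\label{anomaly}
T_N(fu,v)-fT_N(u,v)\\=\ip{Nu}{Nv}Df-\ip{Su}vNDf+\ip uvN^2Df.
\end{multline}

\begin{definition}
At a point $x\in M$, we say that $N$ is

(i) \emph{paired} if $N_x=a+J$, with $a\in\R$ and $J$ skew-symmetric;

(ii) \emph{quadratic} if, in addition, $J^2=\lambda\in\R$;

(iii) of \emph{isotropic type} if $N_x=c+K$, with $c\in\R$, $K(Z_x)=0$ and $K^*K=0$.
\end{definition}

The first term is borrowed from \cite{CGM}, where $a$ does not depend on $x$. The equation $K^*K=0$ says that the image of $K$ is isotropic.

\begin{lemma}\label{dichotomy}
Let $x\in U$. If $N$ is quadratic or of isotropic type at $x$, then
\begin{equation}\label{pointwise}
\ip{Nu}{Nv}\xi-\ip{Su}vN\xi+\ip uvN^2\xi=0\qquad(u,v\in E_x,\ \xi\in Z_x).
\end{equation}
Conversely, if \eqref{pointwise} holds, then $N$ is quadratic at $x$ when it is paired at $x$, and of isotropic type when it is not.
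\end{lemma}

\begin{proof}
If $N=a+J$ is paired, then $S=2a$ and $N^*N=a^2-J^2$, so the left-hand side of \eqref{pointwise} equals $\ip uvJ^2\xi-\ip{J^2u}v\xi$. Since $Z_x\ne0$, it vanishes identically if and only if $J^2$ is scalar.

If $N$ acts on $Z_x$ by a scalar $c$, the left-hand side equals $\ip{Ku}{Kv}\xi$, where $K=N-c$. It vanishes identically if and only if $K^*K=0$.

It remains to show that $N$ is scalar on $Z_x$ when \eqref{pointwise} holds and $S$ is not scalar. Let $\ell$ be a linear form vanishing on $\xi\in Z_x$. Applying $\ell$ to \eqref{pointwise} gives $\ell(N\xi)S=\ell(N^2\xi)$, whence $\ell(N\xi)=0$. Thus $N\xi\in\R\xi$ for every $\xi\in Z_x$, and $N$ is scalar on $Z_x$.
\end{proof}

\subsection{Skew-symmetry}

Let $U_2$ be the open set of points of $U$ where $N$ is not paired, and let $U_1$ be the interior of $U\setminus U_2$. Their union is dense in $U$. We first compute the torsion of a paired endomorphism.

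\begin{lemma}\label{paired}
Let $N=a+J$, where $a$ is a function and $J$ is skew-symmetric, and set
\begin{equation}\label{Phi}
\Phi=-\tfrac12\{\{\widetilde J,\Theta\},\widetilde J\}+(Da)\,\widetilde J\in\A^3.
\end{equation}
Then
\begin{equation}\label{shift}
T_N=T_J-Da\wedge J-C_{JDa}=[\ ,\ ]^\Phi-C_{JDa}-\tfrac12[\ ,\ ]_{J^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{leib}, $T_a=0$. The terms of $T_{a+J}(u,v)$ that are bilinear in $(a,J)$ are
\begin{multline*}
[au,Jv]+[Ju,av]-a[u,v]_J-J[u,v]_a\\
=-\ip{Jv}{Da}u+\ip u{Jv}Da+\ip{Ju}{Da}v-JC_{Da}(u,v).
\end{multline*}
Since $J$ is skew-symmetric, this is $-(Da\wedge J)(u,v)-C_{JDa}(u,v)$.

Expanding the definitions gives $2T_J=([\ ,\ ]_J)_J-[\ ,\ ]_{J^2}$. Since $\{\widetilde J,\cdot\}$ is a derivation of the Poisson bracket, the deformation of $[\ ,\ ]^\Psi$ by $J$ is the derived bracket of $\{\widetilde J,\Psi\}$. So $([\ ,\ ]_J)_J$ is that of $-\{\{\widetilde J,\Theta\},\widetilde J\}$. Finally, the Leibniz rule in $\A$ shows that the derived bracket of $z\widetilde J$ is $-z\wedge J$.
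\end{proof}

\begin{theorem}\label{skew}
Let $N$ be any endomorphism of any Courant algebroid.

\noindent(i) $T_N$ is $C^\infty(M)$-bilinear if and only if, at each point of $U$, $N$ is quadratic or of isotropic type. In this case $N=a+J$ with $J^2=\lambda$ on $U_1$, and $N=c+K$ with $KD=0$, $K^*K=0$ on $U_2$. The functions $a,\lambda,c$ are smooth.

\noindent(ii) $T_N$ is skew-symmetric if and only if it is $C^\infty(M)$-bilinear and
\begin{equation}\label{CR}
D\lambda+2JDa=0\ \text{ on }U_1,\qquad Dc=0\ \text{ on }U_2.
\end{equation}

\noindent(iii) On any open set where $N=a+J$ is quadratic and $D\lambda+2JDa=0$, the torsion is a $3$-form, given by
\begin{equation}\label{threeform}
\widetilde{T_N}=-\tfrac12\big(\{\{\widetilde J,\Theta\},\widetilde J\}+\lambda\Theta\big)+(Da)\,\widetilde J.
\end{equation}
\end{theorem}

\begin{proof}
The right-hand sides of \eqref{sym} and \eqref{anomaly} vanish outside $U$. Part (i) therefore follows from Lemma \ref{dichotomy}. Smoothness is clear from $a=\frac1r\tr N$, $\lambda=\frac1r\tr J^2$ and $NDf=cDf$.

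A skew-symmetric torsion is $C^\infty(M)$-bilinear, because it is always linear in its second argument. Assume then that the conditions in (i) hold. On $U_1$ we have $N^*N=a^2-\lambda$ and $N^2-2aN+a^2-\lambda=0$, so \eqref{sym} equals
$$\ip uv\big(D(a^2-\lambda)-2NDa\big)=-\ip uv(D\lambda+2JDa).$$
On $U_2$ we have $N^*N=cS-c^2$ and $ND=cD$, so \eqref{sym} equals $\ip{(S-2c)u}vDc$, and $S-2c$ vanishes nowhere on $U_2$. Part (ii) follows by density.

Under the hypotheses of (iii), \eqref{scalar} and \eqref{shift} show that $T_N$ is the derived bracket of $\Phi-\frac12\lambda\Theta$. Being $C^\infty(M)$-linear in its second argument, this bracket has zero anchor. By \eqref{ax1} and \eqref{ax2}, it is a $3$-form.
\end{proof}

\begin{corollary}\label{skewN}
The torsion of a skew-symmetric endomorphism $N$ is skew-symmetric if and only if $N^2$ coincides on $U$ with a Casimir function.
\end{corollary}

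\begin{proof}
Here $U_1=U$ and $a=0$, and $\lambda=\frac1r\tr N^2$ is defined on all of $M$.
\end{proof}

For irreducible $E$, Proposition \ref{irred} turns this into the condition of \cite{KS} that $N^2$ be constant. For $a=0$ and $\lambda$ constant, \eqref{threeform} is the formula of \cite[Theorem 3.6]{KS}; see also \cite{G}.

\begin{remark}
The torsion for the skew-symmetrized bracket is $\frac12(T_N(u,v)-T_N(v,u))$. Its failure to be tensorial is half of \eqref{anomaly}, so part (i) applies to it as well. In particular, if $U$ is dense, $N^2=-1$ and either torsion is tensorial, then $N$ is skew-symmetric. Indeed $N$ has no real eigenvalue, so it is quadratic, and $(a+J)^2=-1$ forces $a=0$. The alternative in (i) may be compared with Gualtieri's observation \cite{Gu} that an involutive subbundle of $TM\oplus T^*M$ is isotropic or contains $T^*M$.
\end{remark}

\begin{example}\label{nonpaired}
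Let $Ku=\ip{Df}uDf$. The module generated by the image of $D$ is an ideal with zero bracket. It contains the image of $K$ and is annihilated by $K$, so $T_K=0$. Thus every Courant algebroid with non-zero anchor has Nijenhuis tensors that are not paired.

On $TM\oplus T^*M$, with $\ip{X+\xi}{Y+\eta}=\xi(Y)+\eta(X)$ and $[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-i_Y\dd\xi$, let $K(X+\xi)=PX$, where $P$ is an endomorphism of $TM$. Then $T_K(X+\xi,Y+\eta)=T_P(X,Y)$. This torsion is skew-symmetric, but it is a $3$-form only if it vanishes. So part (iii) has no counterpart on $U_2$.
\end{example}

\section{Classification of Nijenhuis tensors}\label{s3}

\subsection{Quadratic tensors with distinct eigenvalues}

Where $\lambda\neq0$, a quadratic endomorphism can be written $a+hJ_0$, with $h=\sqrt{|\lambda|}$ and $J_0^2=\pm1$.

\begin{proposition}\label{cp}
Let $J_0$ be skew-symmetric with $J_0^2=\epsilon=\pm1$, and let $a$ and $h>0$ be functions. Then $a+hJ_0$ is a Nijenhuis tensor if and only if $T_{J_0}=0$ and
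\begin{equation}\label{holo}
Da+J_0Dh=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{leib},
\begin{multline*}
[hJ_0u,hJ_0v]=h^2[J_0u,J_0v]\\
+h\big(\ip{J_0u}{Dh}J_0v-\ip{J_0v}{Dh}J_0u-\epsilon\ip uvDh\big).
\end{multline*}
With \eqref{scalar}, this gives $T_{hJ_0}=h^2T_{J_0}-h\,(J_0Dh)\wedge J_0-\epsilon hC_{Dh}$. Set $z=Da+J_0Dh$. By \eqref{shift},
$$T_{a+hJ_0}=h^2T_{J_0}-h\,z\wedge J_0-hC_{J_0z}.$$
The first two terms are skew-symmetric, whereas $C_{J_0z}(u,u)=\ip uuJ_0z$. The sum therefore vanishes if and only if $z=0$ and $T_{J_0}=0$.
\end{proof}

For $\epsilon=-1$, \eqref{holo} is the Cauchy--Riemann equation: the eigenvalue $a\pm ih$ is annihilated by the anchor of the $\mp i$-eigenbundle of $J_0$. For $\epsilon=1$, the eigenbundles $L_\pm$ of $J_0$ form a Lie bialgebroid \cite{LWX}, and \eqref{holo} says that $a\pm h$ is annihilated by $\rho(L_\mp)$.

\subsection{Quadratic tensors with one eigenvalue}

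An isotropic involutive subbundle $F\subset E$ is a Lie algebroid, with dual $F^*=E/F^\perp$. A bivector $\Lambda\in\Gamma(\wedge^2F)$ is the same as a skew-symmetric endomorphism $J$ of $E$ with image in $F$, through $\ip{Ju}v=\Lambda(\bar u,\bar v)$, where $\bar u$ is the class of $u$ in $F^*$. Let $\Lambda^\sharp\alpha=\Lambda(\alpha,\cdot)$. We fix the sign of the Schouten bracket by the standard formula \cite{KSM}
\begin{multline}\label{schouten}
\tfrac12[\Lambda,\Lambda]_F(\alpha,\beta,\cdot)=[\Lambda^\sharp\alpha,\Lambda^\sharp\beta]\\
-\Lambda^\sharp\big(\Lie_{\Lambda^\sharp\alpha}\beta-\Lie_{\Lambda^\sharp\beta}\alpha-\dd_F(\Lambda(\alpha,\beta))\big).
\end{multline}

\begin{proposition}\label{jacobi}
Let $a$ be a function and $J$ a skew-symmetric endomorphism.

\noindent(i) If $a+J$ is a Nijenhuis tensor, $J^2=0$, and $F=\im J+\R Da$ has constant rank, then $F$ is isotropic and involutive.

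\noindent(ii) Let $F$ be any isotropic involutive subbundle containing $\im J$ and $Da$, and let $\Lambda$ be the bivector defined by $J$. Then $a+J$ is a Nijenhuis tensor if and only if
\begin{equation}\label{jac}
[\Lambda,\Lambda]_F=2\,Da\wedge\Lambda.
\end{equation}
\end{proposition}

\begin{proof}
(i) By \eqref{CR}, $JDa=0$ on $U$, and $Da=0$ elsewhere. So $F$ is isotropic. By \eqref{shift}, $[Ju,Jv]=J[u,v]_J+(Da\wedge J)(u,v)$ is a section of $F$. By \eqref{exact}, $[Da,\cdot]=0$ and $[Ju,Da]=D\ip{Ju}{Da}=0$. Involutivity now follows from \eqref{leib} and isotropy.

(ii) By \eqref{ax2}, the class of $[s,v]$ in $F^*$ is $\Lie_s\bar v$ for $s\in\Gamma F$. The class of $Df$ is $\dd_Ff$, and that of $J[u,v]$ is zero. Since
$$[u,v]_J=[Ju,v]-[Jv,u]-D\ip{Ju}v-J[u,v],$$
formula \eqref{schouten} gives $T_J(u,v)=\frac12[\Lambda,\Lambda]_F(\bar u,\bar v,\cdot)$. Moreover $JDa=0$, because $J$ vanishes on $F^\perp\supset F$. We conclude by \eqref{shift}.
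\end{proof}

Since $[Da,\Lambda]_F=0$ by \eqref{exact}, equation \eqref{jac} says that $(\Lambda,Da)$ is a \emph{Jacobi structure} on the Lie algebroid $F$. When $Da=0$ it is a Poisson structure, and $J$ is a generalized subtangent structure. Contact structures also occur.

\begin{example}\label{contact}
On $T\R^3\oplus T^*\R^3$, with coordinates $(t,x,y)$, let $s_1=\partial_x+t\,\dd y$ and $s_2=\partial_y-t\,\dd x$. Then $[s_1,s_2]=\dd t$, and $s_1,s_2,\dd t$ span an isotropic involutive subbundle. The bivector $\Lambda=s_1\wedge s_2$ satisfies \eqref{jac} with $a=t$, so $t+J$ is a Nijenhuis tensor. The image of $J$ is not involutive. Hence on no open set is $J$ the product of a function and a generalized subtangent structure.
\end{example}

\subsection{Tensors of isotropic type}

If $c$ is a Casimir function, then $T_{c+K}=T_K$ by \eqref{leib}. We must therefore find the Nijenhuis tensors $K$ such that
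\begin{equation}\label{iso}
KD=0,\qquad K^*K=0.
\end{equation}
In this subsection we work on an open set where $\rho$ has constant rank. Then $Z$ is a subbundle, $\Gamma Z$ is an ideal, and $\Eb=E/Z$ is a Lie algebroid with dual $\ker\rho$ (see \cite{CSX}). We write $p:E\to\Eb$ for the projection, and $\rho$ also for the anchor of $\Eb$. By \eqref{ax2}, $[u,s]=\Lie_{pu}s$ for $s\in\Gamma(\ker\rho)$.

Let $\rho^*:T^*M\to E$ be the bundle map that sends $\dd f$ to $Df$. For a closed $2$-form $B$ on $M$, the \emph{$B$-field transformation} $e^Bu=u+\rho^*(i_{\rho(u)}B)$ is an automorphism of the Courant algebroid. It induces the identity on $\Eb$ and on $\ker\rho$.

If $P$ is a Nijenhuis tensor of $\Eb$, then $[\ ,\ ]_P$ is a Lie algebroid bracket with anchor $\rho P$ \cite{KSM}. In particular, the sections of $\ker(\rho P)$ form an ideal for this bracket.

\begin{definition}\label{admissible}
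An \emph{admissible pair} $(P,\sigma)$ consists of a Nijenhuis tensor $P$ of $\Eb$ such that $\kk=\ker(\rho P)$ has constant rank, and a bundle map $\sigma:\kk\to\Eb^*=\ker\rho$ such that, for $x\in\Gamma\Eb$ and $y\in\Gamma\kk$,
$$p\sigma y=Py,\qquad\ip{\sigma y}{Px}=0,\qquad\sigma[x,y]_P=\Lie_{Px}(\sigma y).$$
\end{definition}

An endomorphism satisfying \eqref{iso} factors as $K=\kappa p$, where $\kappa:\Eb\to E$ has isotropic image. We associate with it $P=p\kappa$ and the restriction $\sigma$ of $\kappa$ to $\ker(\rho P)$.

\begin{theorem}\label{lift}
If $K$ is a Nijenhuis tensor satisfying \eqref{iso} and $\rho K$ has constant rank, then its associated pair is admissible. Conversely, near any point, every admissible pair is associated with a Nijenhuis tensor satisfying \eqref{iso}. The germ of this tensor is unique up to conjugation by a $B$-field transformation.
\end{theorem}

\begin{proof}
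If $K$ satisfies \eqref{iso}, then, with $x=pu$ and $y=pv$,
\begin{equation}\label{kappa}
T_K(u,v)=[\kappa x,\kappa y]-\kappa[x,y]_P.
\end{equation}
By \eqref{sym} and \eqref{anomaly}, this expression is skew-symmetric and tensorial. If it vanishes, applying $p$ shows that $T_P=0$, and taking $y\in\Gamma\kk$ gives the third condition of Definition \ref{admissible}. The first two hold because $P=p\kappa$ and $\im\kappa$ is isotropic.

\smallskip\noindent\emph{Reduction of the converse.}
Let $(P,\sigma)$ be admissible. The distributions $\im(\rho P)\subset\im\rho$ are involutive, of constant ranks $m\le n$. Choose coordinates $t^1,t^2,\dots$ on a cube such that they are spanned by the first $m$ and the first $n$ coordinate fields $\partial_l$, respectively. Then $Dt^1,\dots,Dt^n$ is a basis of $Z$. Below, $i,j,k$ range over $1,\dots,m$ and $l$ over $1,\dots,n$.

The splitting theorem for Lie algebroids (see \cite{BLM}) shows that a Lie algebroid with anchor of constant rank $m$ is locally the product of $T\R^m$ and a bundle of Lie algebras. Its anchor therefore has a bracket-preserving right inverse on its image. Applying this to $[\ ,\ ]_P$, we find $x_i\in\Gamma\Eb$ with $\rho Px_i=\partial_i$ and $[x_i,x_j]_P=0$. They span a complement of $\kk$.

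A map $\kappa$ extending $\sigma$, with $p\kappa=P$, amounts to a choice of lifts $e_i=\kappa x_i$ of the sections $Px_i$. By the first two conditions of Definition \ref{admissible}, $\im\kappa$ is isotropic if and only if $\ip{e_i}{e_j}=0$. In that case the tensor \eqref{kappa} vanishes for $y\in\kk$ by the third condition, so $T_K=0$ if and only if $[e_i,e_j]=0$. It thus suffices to prove that isotropic commuting lifts exist, and that any two such families are related by some $e^B$.

\smallskip\noindent\emph{Existence.}
Starting from any lifts $e_i'$, we obtain isotropic ones by setting $e_i=e_i'-\frac12\sum_j\ip{e_i'}{e_j'}Dt^j$. Since $[Px_i,Px_j]=P[x_i,x_j]_P=0$, we can write
$$[e_i,e_j]=\sum_l\tau_{ijl}Dt^l.$$
By \eqref{ax1} and \eqref{ax2}, $\tau_{ijl}$ is skew-symmetric in $i,j$, and $\tau_{ijk}$ is totally skew-symmetric. We have $[e_i,fDt^l]=(\partial_if)Dt^l$, so the Jacobi identity and \eqref{ax1} give
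\begin{equation}\label{closed}
\partial_i\tau_{jkl}-\partial_j\tau_{ikl}+\partial_k\tau_{ijl}=\partial_l\tau_{ijk}.
\end{equation}
The other isotropic lifts are $e_i+\sum_lb_{il}Dt^l$, with $b_{ij}=-b_{ji}$. Passing to them adds to $\tau_{ijl}$ the quantity
\begin{equation}\label{change}
\partial_ib_{jl}-\partial_jb_{il}+\partial_lb_{ij}.
\end{equation}
We use the Poincar\'e lemma in $t^1,\dots,t^m$, with the other coordinates as parameters. For $l\le m$, \eqref{closed} says that the $3$-form $(\tau_{ijk})$ is closed, so a choice of $(b_{ij})$ makes it zero. Once this is done, \eqref{closed} says that for each $l>m$ the $2$-form $(\tau_{ijl})_{i,j}$ is closed. A second change, with $b_{ij}=0$, makes these forms zero too.

\smallskip\noindent\emph{Uniqueness.}
Two families of isotropic commuting lifts differ by coefficients $b_{il}$ for which \eqref{change} vanishes. Taking $l\le m$, we find functions $\theta_i$ with $b_{ij}=\partial_i\theta_j-\partial_j\theta_i$. For $l>m$, the $1$-form $(b_{il}+\partial_l\theta_i)_i$ is then closed, hence equal to $(\partial_i\theta_l)_i$ for some $\theta_l$. With $B=\dd(\sum_l\theta_l\,\dd t^l)$, the second family is $e^Be_i$. The second tensor is therefore $e^B\kappa p=e^BKe^{-B}$.
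\end{proof}

\begin{remark}
For an exact Courant algebroid, $\Eb=TM$. Then $P$ is a Nijenhuis operator on $M$ in the classical sense, and $\sigma$ is an invariant bilinear form on $\ker P\times\operatorname{coker}P$. In this case the isotropy of $\im\kappa$ and the vanishing of \eqref{kappa} are the equations of an infinitesimally multiplicative $2$-form \cite{BCWZ} on the Lie algebroid $(TM,[\ ,\ ]_P)$. Where $P$ is invertible, $K$ is locally isomorphic to the tensor $X+\xi\mapsto PX$ of Example \ref{nonpaired}.
\end{remark}

\subsection{The classification}

\begin{theorem}\label{main}
An endomorphism $N$ of a Courant algebroid is a Nijenhuis tensor if and only if each point of some dense open subset of $M$ has a neighborhood on which one of the following holds.
\begin{itemize}
\item[(L)] The anchor vanishes, and $N$ is a Nijenhuis operator on each Lie algebra $E_x$.
\item[(C)] $N=a+hJ_0$, where $J_0$ is a generalized complex structure, $h>0$ and $Da+J_0Dh=0$.
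\item[(P)] $N=a+hJ_0$, where $J_0$ is a generalized paracomplex structure, $h>0$ and $Da+J_0Dh=0$.
\item[(J)] $N=a+J$, where $J$ is defined by a Jacobi structure $(\Lambda,Da)$ on an isotropic involutive subbundle.
\item[(I)] The anchor has constant rank and $N=c+K$, where $c$ is a Casimir function and $K$ is obtained from an admissible pair by Theorem \ref{lift}.
\end{itemize}
\end{theorem}

\begin{proof}
In each case the torsion vanishes, by Propositions \ref{cp} and \ref{jacobi} and Theorem \ref{lift}. A torsion that vanishes on a dense set vanishes identically.

Conversely, let $T_N=0$, so that Theorem \ref{skew} applies. Case (L) holds on the interior of $M\setminus U$. On $U_1$, Proposition \ref{cp} gives (C) where $\lambda<0$ and (P) where $\lambda>0$. Recall that the rank of a bundle map is locally constant on a dense open set. Hence Proposition \ref{jacobi} gives (J) on a dense open subset of the interior of $\{\lambda=0\}\subset U_1$. Likewise, Theorem \ref{lift} gives (I) on the dense open subset of $U_2$ where $\rho$ and $\rho K$ have locally constant rank. The union of all these sets is dense in $M$.
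\end{proof}

If $N$ is skew-symmetric and $E$ is irreducible, then $U_1$ is dense, $a=0$ and $\lambda$ is constant. What is left of the list is the constant multiples of generalized cps structures, as in \cite{G} and \cite[Theorem 3.7]{KS}.

\subsection{Global consequences}

In two situations this conclusion holds, up to an additive constant, although skew-symmetry is not assumed.

\begin{theorem}\label{poisson}
For every Nijenhuis tensor $N$, the formula $\{f,g\}_N=\ip{NDf}{Dg}$ defines a Poisson bracket on $M$. The functions $a=\frac1r\tr N$ and $\lambda=\frac1r\tr\big((N-a)^2\big)$ are central for it. If only the constants are central, in particular if the bracket is symplectic on a dense set, then $a$ is constant and $N-a$ is a constant multiple of a generalized cps structure.
\end{theorem}

\begin{proof}
The bracket vanishes outside $U$, and also on $U_2$, where $ND=cD$. The open set where its tensor is non-zero is therefore contained in $U_1$. There it equals $\ip{JDf}{Dg}$, which is skew-symmetric. Let $X_f=\rho NDf$. By \eqref{exact},
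$$0=T_N(Df,Dg)=[NDf,NDg]-ND\{f,g\}_N.$$
Applying $\rho$ gives $[X_f,X_g]=X_{\{f,g\}_N}$, which is the Jacobi identity. On $U_1$, \eqref{CR} gives $JDa=-\frac12D\lambda$ and $JD\lambda=-2\lambda Da$, so $X_a=X_\lambda=0$.

If only the constants are central, then $a$ and $\lambda$ are constant, and the zero set of the Poisson tensor has empty interior. Thus $U_1$ is dense. By continuity $J=N-a$ is skew-symmetric with $J^2=\lambda$ on $M$, and $T_J=T_N=0$.
\end{proof}

This Poisson bracket is known for generalized complex structures on any Courant algebroid \cite{BS}, and for generalized cps structures on $TM\oplus T^*M$ \cite{V}.

The \emph{leaves} of $E$ are those of the singular foliation $\im\rho$. If $E$ is transitive, $M$ is the only leaf.

\begin{theorem}\label{compact}
Assume that $M$ is compact and that every leaf of $E$ is dense. Let $N$ be a Nijenhuis tensor that has no real eigenvalue at one point of $M$. Then $N=a+hJ_0$ on $M$, where $a$ and $h>0$ are constants and $J_0$ is a generalized complex structure.
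\end{theorem}

\begin{proof}
No leaf is a point, so $U=M$. Let $h(x)$ be the minimum of $|\operatorname{Im}\mu|$ over the eigenvalues $\mu$ of $N_x$. This function is continuous, and $W=\{h>0\}$ is not empty. At no point of $W$ is $N$ of isotropic type. By Theorem \ref{skew} and Proposition \ref{cp}, $N=a+hJ_0$ on $W$, as in case (C).

Equation \eqref{holo} reads $\rho(v)a=\rho(J_0v)h$ for all $v$. For a section $u$, the vector fields $X=\rho(u)$ and $Y=\rho(J_0u)$ thus satisfy $Xa=Yh$ and $Ya=-Xh$. Hence
$$X^2h+Y^2h=-[X,Y]a=-\rho(J_0[u,J_0u])h.$$
Summing over a local basis of $E$, we obtain on each leaf a second-order elliptic equation for $h$ without term of order zero. By Hopf's maximum principle \cite[Theorem 3.5]{GT}, a solution of such an equation is constant near a point where it attains its maximum.

The set where $h$ attains its maximum over $M$ is closed, non-empty and contained in $W$. Its intersection with each leaf is therefore open and closed in that leaf. So it contains a leaf, and by density it is $M$. Then $Da=0$ by \eqref{holo}, and $a$ is constant on a dense leaf, hence on $M$.
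\end{proof}

The use of a maximum principle follows Bolsinov, Konyaev and Matveev \cite{BKM}, who proved that the non-real eigenvalues of a classical Nijenhuis operator on a closed connected manifold are constant.

\section{Deformations of Courant algebroids}\label{s4}

We now ask when $[\ ,\ ]_N$ is the bracket of a Courant algebroid. Its anchor is necessarily $\rho N$. The bilinear form, which is kept fixed in \cite{CGM,G,KS}, must be allowed to vary: an invertible Nijenhuis tensor, for instance, transports the Courant structure to one with bracket $[\ ,\ ]_N$ and form $\ip{N\cdot}{N\cdot}$.

\subsection{Leibniz cocycles}

For a bilinear map $\varphi:\Gamma E\times\Gamma E\to\Gamma E$, set
\begin{align*}
\delta\varphi(u,v,w)={}&[u,\varphi(v,w)]-[v,\varphi(u,w)]-[\varphi(u,v),w]\\
&+\varphi(u,[v,w])-\varphi(v,[u,w])-\varphi([u,v],w).
\end{align*}
We use two facts from \cite[Lemma 1 and Theorem 1]{CGM}, valid for every endomorphism $N$. First, $\delta[\ ,\ ]_N=0$. Second, $[\ ,\ ]_N$ satisfies the Jacobi identity if and only if $\delta T_N=0$.

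\begin{lemma}\label{cocycle}
Let $\Psi\in\A^3$ and $z\in\Gamma E$. Then $\delta([\ ,\ ]^\Psi-C_z)=0$ if and only if $[z,\cdot]=0$ and $\dd_\Theta\Psi+z\Theta=0$.
\end{lemma}

\begin{proof}
Let $\iota_u$ be the odd derivation $\{u,\cdot\}$, so that $[u,v]^\Psi=-\iota_v\iota_u\Psi$. An element of $\A$ annihilated by all the $\iota_u$ depends neither on the odd Darboux coordinates nor on the momenta, so it vanishes if its degree is positive. The Jacobi identity of $\A$ gives, for the bracket of $\Psi$,
$$[u,[v,w]^\Psi]^\Psi-[v,[u,w]^\Psi]^\Psi-[[u,v]^\Psi,w]^\Psi=-\tfrac12\iota_w\iota_v\iota_u\{\Psi,\Psi\}.$$
By polarization,
\begin{equation}\label{dPsi}
\delta[\ ,\ ]^\Psi(u,v,w)=-\iota_w\iota_v\iota_u\dd_\Theta\Psi.
\end{equation}
By \eqref{ax2}, $[u,\cdot]$ is a derivation of the trilinear map $(z,v,w)\mapsto C_z(v,w)$. Hence
\begin{multline}\label{dC}
\delta C_z(u,v,w)=C_{[u,z]}(v,w)-C_{[v,z]}(u,w)\\-C_z([v,u],w)-[C_z(u,v),w].
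\end{multline}
Choose locally $w$ with $\ip ww=\pm1$. Then $\iota_w^2=0$, so \eqref{dPsi} is orthogonal to $w$. The product of \eqref{dC} with $w$ is $\ip ww$ times
\begin{equation}\label{trace}
\ip v{[u,z]}-\ip u{[v,z]}-\ip{[v,u]}z=-\ip v{[z,u]}.
\end{equation}
So the condition $[z,\cdot]=0$ is necessary.

Assume it. Then $[u,z]=D\ip uz$. Expand the last term of \eqref{dC} by \eqref{leib}. The multiples of $w$ cancel by \eqref{trace}, and, using \eqref{ax1}, we are left with
$$\delta C_z(u,v,w)=-\ip uz[v,w]+\ip vz[u,w]-\ip wz[u,v]+\ip{[u,v]}wz.$$
This is $\iota_w\iota_v\iota_u(z\Theta)$. Comparison with \eqref{dPsi} completes the proof.
\end{proof}

\subsection{Deforming tensors}

Let $V\subset U$ be the open set where $\rho N\ne0$. A Courant algebroid with zero anchor is a bundle of quadratic Lie algebras, so the problem concerns $V$.

\begin{theorem}\label{deform}
Let $N$ be any endomorphism and $(\ ,\ )$ any non-degenerate symmetric bilinear form on $E$. Then $(E,(\ ,\ ),[\ ,\ ]_N,\rho N)$ is a Courant algebroid if and only if it is a bundle of quadratic Lie algebras over the interior of $M\setminus V$ and the following conditions hold.

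\noindent(i) On $V\cap U_1$, where $N=a+J$, we have $(u,v)=\nu\ip uv$ for a function $\nu$, and, with $\Phi$ as in \eqref{Phi},
$$N^*D\nu=2\nu Da,\qquad[JDa,\cdot]=0,\qquad\dd_\Theta\Phi+(JDa)\,\Theta=0.$$

\noindent(ii) On $V\cap U_2$, we have $N=c+K$ with $KD=0$, and $(u,v)=\nu\ip{(c+K+K^*)u}v$, where $c$ and $\nu$ are Casimir functions. Moreover $R=T_K-\frac12[\ ,\ ]_{K^*K}$ is a $3$-form and $\dd_\Theta\widetilde R=0$.
\end{theorem}

\begin{proof}
The axioms can be checked on a dense open set. Define $D'$ by $(D'f,u)=\rho(Nu)f$. Axiom \eqref{ax1} for the new structure reads
\begin{equation}\label{newsym}
D\ip{Su}v-ND\ip uv=D'(u,v).
\end{equation}
Replacing $u$ by $fu$, we see that it implies
\begin{equation}\label{symbol}
\ip{Su}vDf-\ip uvNDf=(u,v)D'f.
\end{equation}

(i) The left-hand side of \eqref{symbol} is $\ip uvN^*Df$, and at each point of $V$ we have $N^*Df\ne0$ for some $f$. So the two forms are proportional, by a nowhere vanishing factor $\nu$, and $D'=\nu^{-1}N^*D$. Then \eqref{newsym} reduces to $N^*D\nu=2\nu Da$. By \eqref{scalar}, $[\ ,\ ]_N$ is the sum of $C_{Da}$ and the derived bracket of $\{\widetilde J,\Theta\}+a\Theta$, whose anchor is $\rho N$. Hence
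$$\ip{[u,v]_N}w+\ip v{[u,w]_N}=\rho(Nu)\ip vw+2\ip u{Da}\ip vw,$$
and axiom \eqref{ax2} reduces to the same equation for $\nu$. By \eqref{shift}, the Jacobi identity is equivalent to $\delta([\ ,\ ]^\Phi-C_{JDa})=0$, and Lemma \ref{cocycle} applies.

(ii) The forms $\ip{S\cdot}\cdot$ and $\ip\cdot\cdot$ are independent at each point. So \eqref{symbol} forces $Df$ and $NDf$ to be dependent, for every $f$. Thus $N=c+K$ with $KD=0$, and $(u,v)=\nu\ip{Gu}v$, where $G=S-c=c+K+K^*$. Since $GD=N^*D$, we have $D'=\nu^{-1}D$. Then \eqref{newsym} reduces to $\ip uvDc=\nu^{-1}\ip{Gu}vD\nu$, that is, to $Dc=D\nu=0$. Assume these conditions.

We claim that the Jacobi identity implies axiom \eqref{ax2}. We have $[v,w]_N+[w,v]_N=D\ip{Gv}w$ and $[u,Df]_N=D(\rho(Nu)f)$. Applying the derivation $[u,\cdot]_N$ to the first equation shows that $D$ annihilates
$$\rho(Nu)\ip{Gv}w-\ip{G[u,v]_N}w-\ip{Gv}{[u,w]_N}.$$
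This expression is $C^\infty(M)$-linear in $v$. Replacing $v$ by $fv$, we see that it vanishes, because $Z_x\neq0$.

It remains to express the Jacobi identity, which is equivalent to $\delta R=0$ since $T_N=T_K$. The map $R$ is skew-symmetric by \eqref{ax1} and \eqref{sym}. It is tensorial because $\rho K^*=0$, and $R(Df,\cdot)=0$ by \eqref{exact}. Therefore
$$\delta R(u,v,v)=-D\ip{R(u,v)}v.$$
If $\delta R=0$, replacing $u$ by $fu$ shows that $R$ is a $3$-form. For a $3$-form, Lemma \ref{cocycle} with $z=0$ shows that $\delta R=0$ if and only if $\dd_\Theta\widetilde R=0$.
\end{proof}

For skew-symmetric $N$ and $\nu=1$, condition (i) says that $\{\{\widetilde N,\Theta\},\widetilde N\}$ is a $\dd_\Theta$-cocycle. This is the `weak deforming' condition of \cite[Theorem 3.9]{KS}, which also appears in \cite{G}.

\section{The double of a Lie bialgebroid}\label{s5}

\subsection{The torsion on the double}

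Let $E=A\oplus A^*$ be the double of a Lie bialgebroid \cite{LWX}. The subbundles $A$ and $A^*$ are isotropic and involutive, and $Df=\dd_Af+\dd_{A^*}f$. The paired endomorphisms preserving both are
$$N=\begin{pmatrix}a+Q&0\\0&a-{}^t\!Q\end{pmatrix},$$
where $a$ is a function and $Q$ is an endomorphism of $A$.

\begin{theorem}\label{double}
Suppose that, for some function $\lambda$,
\begin{equation}\label{doublecond}
Q^2=\lambda,\qquad\dd_A\lambda=2\,{}^t\!Q\,\dd_Aa,\qquad\dd_{A^*}\lambda=-2\,Q\,\dd_{A^*}a.
\end{equation}
Then $T_N$ is the sum of the torsions of the two blocks: for $u_i=X_i+\xi_i$,
\begin{multline}\label{sum}
\ip{T_N(u_1,u_2)}{u_3}\\
=\sum_{\mathrm{cyclic}}\Big(\ip{T_{a+Q}(X_1,X_2)}{\xi_3}+\ip{T_{a-{}^t\!Q}(\xi_1,\xi_2)}{X_3}\Big).
\end{multline}
Conversely, \eqref{sum} implies \eqref{doublecond} on the closure of $U$, with $\lambda=\frac2r\tr Q^2$.
\end{theorem}

\begin{proof}
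With $J=N-a$, conditions \eqref{doublecond} say that $J^2=\lambda$ and $D\lambda+2JDa=0$. If they hold, both sides of \eqref{sum} are totally skew-symmetric, by Theorem \ref{skew}(iii). They agree when $u_1,u_2$ are both in $A$ or both in $A^*$. Among three sections, each lying in $A$ or in $A^*$, two lie in the same summand, so the two sides are equal. Conversely, \eqref{sum} implies that $T_N$ is skew-symmetric, and Theorem \ref{skew}(ii) applies with $U_1=U$.
\end{proof}

The case where $a=0$ and $\lambda$ is constant is \cite[Theorem 4.5]{KS}.

\subsection{Examples}

The first example shows that the dense open set in Theorem \ref{main} cannot be replaced by $M$, even for analytic tensors on a generalized tangent bundle.

\begin{example}
Let $A=T\R^2$, with the zero Lie algebroid structure on $A^*$. Set $a=x$, $\lambda=y$, $Q\partial_x=2y\,\partial_y$ and $Q\partial_y=\frac12\partial_x$. Conditions \eqref{doublecond} hold. The endomorphism $P=x+Q$ satisfies $[\partial_x,\partial_y]_P=-\partial_y$ and $[P\partial_x,P\partial_y]=-P\partial_y$, so $T_P=0$. By Theorem \ref{double}, $N$ is a Nijenhuis tensor. Its eigenvalues are $x\pm\sqrt y$. It is of type (C) for $y<0$ and of type (P) for $y>0$, and it is of none of the five types on a neighborhood of a point where $y=0$.
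\end{example}

Restricted to $y<0$, this example also shows that Theorem \ref{compact} requires compactness. The next one shows that the density of the leaves cannot be weakened to irreducibility.

\begin{example}
On the sphere $x^2+y^2+t^2=1$, the tangent vector fields $X_1=t^2\partial_x-xt\,\partial_t$ and $X_2=t^2\partial_y-yt\,\partial_t$ satisfy $[X_1,X_2]=2yX_1-2xX_2$. Let $A$ be the Lie algebroid with basis $e_1,e_2$, anchor $e_i\mapsto X_i$ and bracket $[e_1,e_2]=2ye_1-2xe_2$, and give $A^*$ the zero structure. The anchor is surjective off the equator, so the double is irreducible by Proposition \ref{irred}.

Define $j$ by $je_1=e_2$ and $je_2=-e_1$. Its torsion vanishes, as for any almost complex structure on a Lie algebroid of rank $2$. By Theorem \ref{double}, $J_0=j\oplus(-{}^t\!j)$ is a generalized complex structure. The functions $a=x$ and $h=y+2$ satisfy \eqref{holo}, since $X_1a=X_2h=t^2$ and $X_2a=X_1h=0$. By Proposition \ref{cp}, $x+(y+2)J_0$ is a Nijenhuis tensor. Its eigenvalues $x\pm i(y+2)$ are nowhere real and are not constant.
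\end{example}

\end{document}
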